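\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\operatorname{\mathbb{P}}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\indi}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\asat}{\alpha_{\mathsf{SAT}}}

\title{An elementary proof of hardness of sampling\\ for the Symmetric Binary Perceptron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
El Alaoui and Gamarnik proved that the uniform measure on the solutions of the symmetric binary perceptron has transport disorder chaos at every satisfiable density. They deduced that neither stable algorithms nor shallow Boolean circuits can sample from it. We give a short proof of their theorem, for Gaussian and Rademacher disorder, by appending constraints to the instance and using their exchangeability. The argument needs no planted model, no estimate on the number of solutions and no correlation inequality. It also applies to smaller perturbations of the disorder.
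\end{abstract}

\section{Introduction}

We revisit the problem of sampling a uniformly random solution of the Symmetric Binary Perceptron. Fix $\alpha,\kappa>0$ and put $m=\lfloor\alpha n\rfloor$. Say that $x\in\{-1,+1\}^n$ \emph{satisfies} a vector $g\in\R^n$ if
\begin{equation}
|\langle g,x\rangle|\le\kappa\sqrt n\,,
\end{equation}
and that it \emph{violates} $g$ otherwise. An instance is an $m\times n$ matrix $G$ whose entries are independent standard normals (the Gaussian case) or independent uniform signs (the Rademacher case). Its set of solutions $S(G)$ consists of the points that satisfy every row. With $Z\sim N(0,1)$, it is known that
\begin{equation}\label{eq:sat}
\lim_{n\to\infty}\P\big(S(G)\ne\emptyset\big)=1
\qquad\text{if}\quad
\alpha<\asat(\kappa):=-\frac{\log2}{\log\P(|Z|\le\kappa)}\,.
\end{equation}
This is \cite[Theorem 2.3]{ALS21} in the Rademacher case. In the Gaussian case it is contained in \cite[Theorem 2]{PX}, whose analytic assumption was verified in \cite{ALS21}.

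The same papers show that a typical solution is at linear Hamming distance from all the others, a property called strong freezing. Some solution can nevertheless be found in polynomial time when $\alpha$ is small \cite{BS,ALS22}. El Alaoui and Gamarnik \cite{AG} showed that sampling behaves differently: at no density $0<\alpha<\asat(\kappa)$ can a stable algorithm, or a Boolean circuit of small depth and size, approximate the uniform measure on $S(G)$. Their main theorem \cite[Theorem 2.1]{AG} states that a slight perturbation of $G$ moves this measure by order $\sqrt n$ in Wasserstein distance. This property is called \emph{transport disorder chaos}, and its use against samplers goes back to \cite{AMS22,AMS23}.

The purpose of this paper is to give a simpler proof of that theorem. The proof in \cite{AG} works in a planted model and imports the freezing estimates of \cite{PX}. It returns to the original model through the theorem that $\log|S(G)|$ lies within $O(\log n)$ of $\log\E|S(G)|$. For Rademacher disorder it also uses a bivariate Berry--Esseen bound and treats three ranges of distances separately. None of these steps appears here.

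Our argument is as follows. Take a random solution $x$, flip a fixed set of its coordinates, and suppose that the resulting point $y$ solves the perturbed instance. Now append $k$ new constraints, together with their perturbations. With probability $\rho^k$, where $\rho$ is a quantity involving a single row, $x$ is still a solution and $y$ violates exactly the $k$ new perturbed constraints. The weight of $x$ in the uniform measure can only have increased. But the enlarged instance does not know which of its constraints are new, so this outcome has probability at most $1/\binom{m+k}{k}$. Hence it was unlikely that $y$ solved the perturbed instance in the first place. A lower bound on $\rho$ and a union bound finish the proof. The threshold \eqref{eq:sat} is used only to know that there are solutions to sample.

The closest earlier argument is that of Gong and Li \cite{GL}, who recently proved strong freezing for a single instance of a general perceptron model without planting. We owe to them the idea that the monotonicity of the weight $1/|S(G)|$ in the constraints can replace all estimates on $|S(G)|$. To exploit it, they make the number of constraints Poisson, sort the constraints by the subset of the cube that they cut out, apply the FKG inequality to the resulting independent counts, and return to $m$ constraints at the cost of a factor $3\sqrt m$. The exchangeability count above takes the place of these four steps. It also avoids the factor $\sqrt m$, and this is what lets us remove the logarithm from the hypothesis of \cite{AG}. For $k=1$ the count is the leave-one-out symmetrization familiar from learning theory; see e.g.\ \cite{HLW}.

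Like \cite{AG}, we obtain hardness only for restricted classes of algorithms. In other models, disorder chaos is compatible with polynomial-time sampling \cite{MS}. The related question from \cite{AG} of finding even one isolated solution has since been studied in \cite{GHLS,LS}.

\section{Instability of the uniform measure on solutions}

We use the perturbations of \cite{AG}. For $t\in[0,1]$, define $G_t$ as follows.
\begin{enumerate}
\item \textbf{The Gaussian case:} $G_t=tG+\sqrt{1-t^2}\,G'$, for an independent copy $G'$ of $G$.
\item \textbf{The Rademacher case:} each entry of $G$ is independently resampled with probability $1-t$. Equivalently, its sign is flipped with probability $(1-t)/2$.
\end{enumerate}
Then $G_t$ has the same law as $G$. We write $g_a$ and $h_a$ for the $a$-th rows of $G$ and $G_t$. The pairs $(g_a,h_a)$ are i.i.d.

Let $\mu_G$ be the uniform measure on $S(G)$, or an arbitrary probability measure on the cube if $S(G)$ is empty. The squared Wasserstein distance $W_2(\mu,\mu')^2$ is the least value of $\E\|X-Y\|_2^2$ over couplings of $X\sim\mu$ and $Y\sim\mu'$.

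\begin{theorem}\label{thm:chaos}
For all $\alpha,\kappa>0$ there is $\delta=\delta(\alpha,\kappa)>0$ with the following property. Let $t_n\in[0,1)$ satisfy
\begin{itemize}
\item $n\sqrt{1-t_n}\to\infty$ in the Gaussian case, or
\item $n^{3/2}(1-t_n)\to\infty$ in the Rademacher case.
\end{itemize}
Then
\begin{equation}\label{eq:all}
\lim_{n\to\infty}\P\Big(S(G)\ne\emptyset,\ S(G_{t_n})\ne\emptyset,\ W_2(\mu_G,\mu_{G_{t_n}})<\sqrt{\delta n}\Big)=0\,.
\end{equation}
In particular, if $\alpha<\asat(\kappa)$ then
\begin{equation}\label{eq:chaos}
\lim_{n\to\infty}\P\Big(W_2(\mu_G,\mu_{G_{t_n}})\ge\sqrt{\delta n}\Big)=1\,.
\end{equation}
\end{theorem}

\begin{remark}
Theorem 2.1 of \cite{AG} asserts \eqref{eq:chaos} for $t_n$ close to $1$, assuming $n\sqrt{1-t_n}\ge C\log n$ in the Gaussian case and $\sqrt{n(1-t_n)}\ge C\log n$ in the Rademacher case. These assumptions imply ours. Our Gaussian condition is the one anticipated in \cite[Remark 1]{AG} as a consequence of contiguity.
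\end{remark}

\begin{remark}
The proof of \eqref{eq:all} uses no earlier result on the perceptron. The appeal to \eqref{eq:sat} in passing to \eqref{eq:chaos} cannot be avoided, because \eqref{eq:chaos} implies \eqref{eq:sat}. Indeed, let $\mu_G$ be one fixed measure whenever $S(G)=\emptyset$, so that $W_2=0$ when both sets are empty. The matrices $G$ and $G_t$ can be generated as independent perturbations, with parameter $\sqrt t$, of a common matrix. By Jensen's inequality, both sets are therefore empty with probability at least $\P(S(G)=\emptyset)^2$.
\end{remark}

\paragraph{Appending constraints}
For $I\subseteq[n]$, let $x^I$ be the point obtained from $x$ by flipping the coordinates in $I$. With the convention $0/0=0$, set
\[
p(I)=\E\left[\frac{|\{x\in S(G):\,x^I\in S(G_t)\}|}{|S(G)|}\right],
\qquad
\rho(I)=\P\big(x\text{ satisfies }g_1,\ x^I\text{ violates }h_1\big)\,.
\]
By sign symmetry of the disorder, $\rho(I)$ does not depend on $x$. The next lemma is the heart of the proof.

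\begin{lemma}\label{lem:append}
For every $I\subseteq[n]$ and every integer $k\ge1$,
\[
\binom{m+k}{k}\,\rho(I)^k\,p(I)\le1\,.
\]
\end{lemma}

\begin{proof}
Draw $k$ further independent pairs $(g_a,h_a)$, $m<a\le m+k$, from the same law. Let $S^+\subseteq S(G)$ be the set of points satisfying $g_1,\dots,g_{m+k}$, and let $T(x)=\{a\le m+k:\,x^I\text{ violates }h_a\}$. For a $k$-element set $A\subseteq[m+k]$, put
\[
w(A)=\E\left[\frac{|\{x\in S^+:\,T(x)=A\}|}{|S^+|}\right].
\]
These numbers sum to at most $1$. They are all equal, since permuting the $m+k$ pairs changes neither their joint law nor $S^+$. Hence $w(A)\le1/\binom{m+k}{k}$.

Take $A=\{m+1,\dots,m+k\}$. Let $F_x$ be the event that $x$ satisfies $g_a$ and $x^I$ violates $h_a$ for every $a\in A$. It has probability $\rho(I)^k$ and is independent of $(G,G_t)$. A point $x$ is counted in $w(A)$ exactly when $x\in S(G)$, $x^I\in S(G_t)$ and $F_x$ occurs. Since $|S^+|\le|S(G)|$,
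\[
w(A)\ge\sum_x\E\left[\frac{\indi\{x\in S(G),\,x^I\in S(G_t)\}}{|S(G)|}\,\indi_{F_x}\right]=p(I)\,\rho(I)^k\,.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:chaos}}

The only other ingredient is an estimate for a single row, which we prove after the main argument.

\begin{lemma}\label{lem:row}
There is $c=c(\kappa)>0$ such that the following holds for all $n\ge n_0(\kappa)$ and $t\in[0,1)$. Let $|I|\le n/2$ and $\lambda=t|I|+(1-t)n/2$. Then $\rho(I)\ge c\sqrt{\lambda/n}$ in the Gaussian case, and $\rho(I)\ge c\min\{\lambda,\sqrt\lambda\}/\sqrt n$ in the Rademacher case.
\end{lemma}

Let $t=t_n$ and take $n$ large, so that $m\ge\alpha n/2$. Since $\binom{m+k}{k}\ge(m/k)^k$, Lemma~\ref{lem:append} gives
\begin{equation}\label{eq:p}
p(I)\le\Big(\frac{k}{m\rho(I)}\Big)^k\qquad\text{for all }k\ge1\,.
\end{equation}

For $I=\emptyset$ we take $k=1$. Here $\lambda=(1-t)n/2$. By Lemma~\ref{lem:row}, $m\rho(\emptyset)$ is at least a constant multiple of $n\sqrt{1-t}$ in the Gaussian case, and of $\min\{n^{3/2}(1-t),\,n\sqrt{1-t}\}$ in the Rademacher case. It tends to infinity under our hypotheses, so $p(\emptyset)\to0$.

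For $|I|=d$ with $1\le d\le n/2$ we take $k=4d$. Here $\lambda\ge d\ge1$, so $m\rho(I)\ge(c\alpha/2)\sqrt{dn}$ in both cases. Therefore
\[
\sum_{|I|=d}p(I)\le\Big(\frac{en}{d}\Big)^d\bigg(\frac{8}{c\alpha}\sqrt{\frac dn}\bigg)^{4d}=\Big(\frac{Kd}{n}\Big)^d,
\qquad K=e\Big(\frac8{c\alpha}\Big)^4.
\]
Set $\delta=\min\{1/2,1/(2K)\}$. Let $R$ be the fraction of points of $S(G)$ that lie within Hamming distance $\delta n$ of some point of $S(G_t)$. A union bound gives
\begin{equation}\label{eq:R}
\E R\le\sum_{|I|\le\delta n}p(I)\le p(\emptyset)+\sum_{d\ge1}\frac{Kd}{n}\,2^{1-d}=p(\emptyset)+\frac{4K}{n}\longrightarrow0\,.
\end{equation}

Suppose that $S(G)$ and $S(G_t)$ are nonempty. In any coupling of $X\sim\mu_G$ and $Y\sim\mu_{G_t}$, the two points differ in more than $\delta n$ coordinates with probability at least $1-R$. Thus $W_2(\mu_G,\mu_{G_t})^2\ge4\delta n(1-R)$. The event in \eqref{eq:all} therefore forces $R>3/4$, and its probability tends to zero by \eqref{eq:R} and Markov's inequality. Finally, \eqref{eq:chaos} follows from \eqref{eq:all} by applying \eqref{eq:sat} to $G$ and to $G_t$. \qed

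\medskip

It remains to prove Lemma~\ref{lem:row}. We split the two inner products into a common part and a difference, as is done for $t=1$ in \cite[Section 2]{PX} and in \cite{GL}; see also \cite[Lemma 2.4]{AG}.

\begin{proof}[Proof of Lemma~\ref{lem:row}]
Let $b=\kappa\sqrt n\ge1$ and $0<\ell\le4n/5$. Let $U$ and $V$ be independent with variances $n-\ell$ and $\ell$, either both centered Gaussians or both sums of independent uniform signs. We claim that, for some $c_1=c_1(\kappa)>0$,
\begin{equation}\label{eq:UV}
\P\big(|U-V|\le b<U+V\big)\ge c_1\sqrt{\ell/n}\,.
\end{equation}
The event $\sqrt\ell\le V\le2\sqrt\ell$ has probability at least an absolute positive constant. (For signs, the probability is positive for each integer $\ell\ge1$ and has a positive limit as $\ell\to\infty$.) Fix such a value of $V$. The event in \eqref{eq:UV} occurs whenever $U$ lies in the interval
\[
\big(\,|b-V|,\ b+V\,\big]\subseteq\big[0,(\kappa+2)\sqrt n\,\big]\,,
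\]
whose length is $r=2\min\{b,V\}\ge2\min\{\kappa,1\}\sqrt\ell$. A Gaussian $U$ has density at least $c_2(\kappa)/\sqrt n$ on this interval. For signs we have $r\ge2$, so the interval contains at least $r/4$ integers with the parity of $n-\ell$. By Stirling's formula, $U$ takes each of these values with probability at least $c_2(\kappa)/\sqrt n$. This proves \eqref{eq:UV}.

Now define $U$ and $V$ by $\langle g_1,x\rangle=U-V$ and $\langle h_1,x^I\rangle=U+V$. On the event in \eqref{eq:UV}, $x$ satisfies $g_1$ and $x^I$ violates $h_1$. Note also that $0<\lambda\le n/2$.

\medskip\noindent\textbf{The Gaussian case:}
The two inner products have variance $n$ and covariance $t(n-2|I|)=n-2\lambda$. So $U$ and $V$ are independent Gaussians with variances $n-\lambda$ and $\lambda$, and \eqref{eq:UV} applies with $\ell=\lambda$.

\medskip\noindent\textbf{The Rademacher case:}
Let $J$ be the set of coordinates where $h_1$ differs from $g_1$; it is independent of $g_1$. The terms of the two inner products have opposite signs exactly on $I\triangle J$. Given $J$, therefore, $U$ and $V$ are independent sums of $n-L$ and $L$ uniform signs, where $L=|I\triangle J|$. The variable $L$ is a sum of independent indicators and has mean $\lambda$, so $\E L^2\le\lambda(1+\lambda)$. Put $M=\frac32(1+\lambda)$, which is at most $4n/5$ for $n\ge30$. By \eqref{eq:UV},
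\[
\frac{\sqrt n}{c_1}\,\rho(I)\ge\E\Big[\sqrt L\,\indi\{L\le M\}\Big]
\ge\E\Big[\frac{L}{\sqrt M}\Big(1-\frac LM\Big)\Big]
\ge\frac{\lambda}{3\sqrt M}\ge\frac{\min\{\lambda,\sqrt\lambda\}}{6}\,.\qedhere
\]
\end{proof}

\section{Consequences for stable samplers and circuits}

For completeness we derive the hardness results of \cite{AG} from Theorem~\ref{thm:chaos}. Assume throughout that $\alpha<\asat(\kappa)$. A sampler is a map $\ALG_n(G,\omega)\in\{-1,+1\}^n$, where the seed $\omega$ is independent of $G$. We write $\mu_G^{\alg}$ for the law of its output given $G$.

\begin{definition}[\cite{AG}]
The sequence $(\ALG_n)$ is $t_n$-stable if $W_2(\mu^{\alg}_G,\mu^{\alg}_{G_{t_n}})/\sqrt n\to0$ in probability.
\end{definition}

The following deduction is the one introduced in \cite{AMS22}.

\begin{lemma}\label{lem:stable}
Let $\delta$ and $t_n$ be as in Theorem~\ref{thm:chaos}. Every $t_n$-stable sampler satisfies
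\begin{equation}\label{eq:fail}
\liminf_{n\to\infty}\frac1{\sqrt n}\E W_2(\mu_G,\mu_G^{\alg})\ge\frac{\sqrt\delta}{2}\,.
\end{equation}
\end{lemma}

\begin{proof}
With $t=t_n$, the triangle inequality gives
\[
W_2(\mu_G,\mu_G^{\alg})+W_2(\mu_{G_t},\mu_{G_t}^{\alg})\ge W_2(\mu_G,\mu_{G_t})-W_2(\mu_G^{\alg},\mu_{G_t}^{\alg})\,.
\]
The right side is at least $(\sqrt\delta-o(1))\sqrt n$ with probability $1-o(1)$. The two terms on the left are nonnegative and have the same expectation.
\end{proof}

\paragraph{Boolean circuits}
Let $G$ be Rademacher and let $\omega$ be a string of uniform signs. Consider a circuit $\cC$ with input $(G,\omega)$ and outputs $C_1,\dots,C_n$, built from NOT gates and from AND and OR gates of unbounded fan-in. Denote its size by $s(\cC)\ge2$ and its depth by $d(\cC)$.

The total influence $\Inf(f)$ of a Boolean function $f$ is the expected number of coordinates of a uniform input whose flip changes the value of $f$. In place of the Linial--Mansour--Nisan theorem used in \cite{AG}, we quote Boppana's bound \cite{Bop} in the following form: for an absolute constant $c_0\ge2$,
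\begin{equation}\label{eq:bop}
\Inf(C_j)\le B(\cC):=\big(c_0\log s(\cC)\big)^{d(\cC)}\qquad\text{for every }j\,.
\end{equation}

\begin{theorem}\label{thm:circuit}
For every $t\in[0,1]$,
\[
\E\|\cC(G,\omega)-\cC(G_t,\omega)\|_2^2\le2n(1-t)B(\cC)\,.
\]
Consequently, a sequence of circuits $\cC_n$ is $t_n$-stable whenever $(1-t_n)B(\cC_n)\to0$.
\end{theorem}

\begin{corollary}
Circuits with $B(\cC_n)=o(n^{3/2})$ fail to sample from $\mu_G$, in the sense of \eqref{eq:fail}. For fixed $A,\beta>0$, this covers the following two classes:
\begin{enumerate}
\item $s(\cC_n)\le n^A$ and $d(\cC_n)\le\beta\log n/\log\log n$, where $\beta<3/2$;
\item $s(\cC_n)\le\exp(n^\beta)$ and $d(\cC_n)\le A$, where $\beta A<3/2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose $1-t_n=(n^{3/2}B(\cC_n))^{-1/2}$. Then $(1-t_n)B(\cC_n)\to0$ and $n^{3/2}(1-t_n)\to\infty$, so Theorem~\ref{thm:circuit} and Lemma~\ref{lem:stable} apply. In the two listed classes, $B(\cC_n)$ is at most $n^{\beta+o(1)}$ and $O(n^{\beta A})$ respectively.
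\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circuit}]
Pass from $G$ to $G_t$ one entry at a time. At each step the current input is uniform, and the next entry is flipped independently with probability $(1-t)/2$. By a union bound, $C_j(G,\omega)\ne C_j(G_t,\omega)$ with probability at most $(1-t)\Inf(C_j)/2$. Each such $j$ contributes $4$ to the squared distance, so \eqref{eq:bop} gives the inequality. Using the same seed on both inputs couples $\mu_G^{\alg}$ with $\mu_{G_t}^{\alg}$, and stability follows from Markov's inequality.
\end{proof}

\begin{thebibliography}{GHLS26}

\bibitem[ALS21]{ALS21}
E.~Abbe, S.~Li and A.~Sly, \emph{Proof of the contiguity conjecture and lognormal limit for the symmetric perceptron}, FOCS 2021, 327--338. arXiv:2102.13069.

\bibitem[ALS22]{ALS22}
E.~Abbe, S.~Li and A.~Sly, \emph{Binary perceptron: efficient algorithms can find solutions in a rare well-connected cluster}, STOC 2022, 860--873.

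\bibitem[BS20]{BS}
N.~Bansal and J.~Spencer, \emph{On-line balancing of random inputs}, Random Structures \& Algorithms \textbf{57} (2020), 879--891.

\bibitem[Bop97]{Bop}
R.~Boppana, \emph{The average sensitivity of bounded-depth circuits}, Information Processing Letters \textbf{63} (1997), 257--261.

\bibitem[EG25]{AG}
A.~El Alaoui and D.~Gamarnik, \emph{Hardness of sampling solutions from the symmetric binary perceptron}, Random Structures \& Algorithms \textbf{66} (2025), e70021. arXiv:2407.16627.

\bibitem[EMS22]{AMS22}
A.~El Alaoui, A.~Montanari and M.~Sellke, \emph{Sampling from the Sherrington--Kirkpatrick Gibbs measure via algorithmic stochastic localization}, FOCS 2022.

\bibitem[EMS23]{AMS23}
A.~El Alaoui, A.~Montanari and M.~Sellke, \emph{Shattering in pure spherical spin glasses}, arXiv:2307.04659 (2023).

\bibitem[GHLS26]{GHLS}
S.~Gong, B.~Huang, S.~Li and M.~Sellke, \emph{Stable algorithms cannot reliably find isolated perceptron solutions}, arXiv:2604.00328 (2026).

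\bibitem[GL26]{GL}
S.~Gong and S.~Li, \emph{Strong freezing in binary perceptron models}, arXiv:2610.06275 (2026).

\bibitem[HLW94]{HLW}
D.~Haussler, N.~Littlestone and M.~Warmuth, \emph{Predicting $\{0,1\}$-functions on randomly drawn points}, Information and Computation \textbf{115} (1994), 248--292.

\bibitem[LS26]{LS}
S.~Li and G.~Schoenbach, \emph{Online algorithms cannot find isolated perceptron solutions}, arXiv:2611.03397 (2026).

\bibitem[MS25]{MS}
E.~Ma and T.~Schramm, \emph{Polynomial-time sampling despite disorder chaos}, arXiv:2508.04133 (2025).

\bibitem[PX24]{PX}
W.~Perkins and C.~Xu, \emph{Frozen 1-RSB structure of the symmetric Ising perceptron}, Random Structures \& Algorithms \textbf{64} (2024), 856--877. arXiv:2102.05163.

\end{thebibliography}

\end{document}
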